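\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A (Bayart)}
\newtheorem*{thmB}{Theorem B (Bayart)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pk}{\mathcal P(K)}
\newcommand{\Nq}{\mathbf N^q_\pi}
\newcommand{\Pq}{\mathbf P^q_\pi}
\newcommand{\ud}{\overline{\dim}^{\,q}_{\pi}}
\newcommand{\uds}{\overline{\dim}^{\,q}_{*,\pi}}
\newcommand{\udb}{\overline{\dim}^{\,*,q}_{\pi}}
\newcommand{\ld}{\underline{\dim}^{q}_{\pi}}
\newcommand{\lds}{\underline{\dim}^{q}_{*,\pi}}
\newcommand{\pd}{\overline{\mathrm{Dim}}^{\,q}_{\pi}}
\newcommand{\oD}{\overline D}
\newcommand{\uD}{\underline D}
\newcommand{\cB}{\overline B}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\locmax}{locmax}

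\title[Typical multifractal box dimensions]{Typical multifractal box dimensions for arbitrary reference measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a compactly supported probability measure on $\R^d$. We compute the small lower multifractal box dimension, relative to $\pi$, of a typical measure in the sense of Baire category. Bayart left this value open, and it can lie strictly between his two bounds. We also examine the doubling hypothesis in his theorem on the upper dimensions. It can always be dropped if these are defined by packings. With coverings, it can be dropped for $q\le0$ and for no $q>0$. For measures vanishing on spheres, it can be dropped when $q\le1$ or $d\le2$, but not when $q>1$ and $d\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Myjak and Rudnicki \cite{MR02} estimated the box dimensions of a typical probability measure on a compact set. Olsen \cite{Ol11} extended their estimates to the multifractal box dimensions attached to a reference measure $\pi$. Bayart \cite{Ba12} turned most of these estimates into equalities, but two gaps remained. His formulas for the upper dimensions require $\pi$ to be doubling, which already excludes the biased binomial measures on $[0,1]$. For the small lower dimension he obtained only two bounds. This paper addresses both points.

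\subsection{Multifractal box dimensions and earlier results}
Throughout, $\pi$ is a Borel probability measure on $\R^d$ with compact support $K$. The space $\pk$ of probability measures on $K$ has the weak topology, and a property is \emph{typical} if it holds on a residual subset of $\pk$. Balls $B(x,r)$ are open. The letters $U,V$ denote nonempty relatively open subsets of $K$. For $E\subset K$ and $q\in\R$, put
$$\Nq(E,r)=\inf\Big\{\sum_i\pi(B(x_i,r))^q;\ x_i\in K,\ E\subset\bigcup_iB(x_i,r)\Big\}.$$
The centres lie in $K$, as in the proofs of \cite[\S4]{Ba12}. Let $\ld(E)$ and $\ud(E)$ be the lower and upper limits of $\log\Nq(E,r)/(-\log r)$ as $r\to0$.

A set function $\Delta$ gives a \emph{small} and a \emph{big} dimension of $\mu\in\pk$:
$$\Delta_*(\mu)=\inf_{\mu(E)>0}\Delta(E),\qquad \Delta^*(\mu)=\lim_{\eps\to0}\ \inf_{\mu(E)>1-\eps}\Delta(E),$$
where $E$ is Borel. This defines $\uds(\mu)$, $\udb(\mu)$ and $\lds(\mu)$. We also write
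$$\loc\Delta=\inf_U\Delta(U),\qquad \locmax\Delta=\sup_V\inf_{U\subset V}\Delta(U).$$
For $\Delta=\ud$, these are the numbers $\tau_{\pi,\rm loc}(q)$ and $\tau_{\pi,\rm loc,max}(q)$ of \cite{Ba12}.

\begin{thmA}
If $\pi$ is doubling, a typical $\mu\in\pk$ satisfies, for all $q\in\R$,
\begin{equation}\label{EQB}
\uds(\mu)=\tau_{\pi,\rm loc}(q),\qquad\udb(\mu)=\tau_{\pi,\rm loc,max}(q).
\end{equation}
\end{thmA}

For the lower dimensions, let $\alpha(x,r)=\log\pi(B(x,r))/\log r$ and
$$\oD_\pi=\limsup_{r\to0}\sup_{x\in K}\alpha(x,r),\qquad \uD_\pi=\liminf_{r\to0}\inf_{x\in K}\alpha(x,r).$$
For $0<\eps\le1$ we introduce
\begin{align*}
\oD(U,\eps)&=\inf_{\substack{y_1,\dots,y_N\in U\\ \rho>0}}\ \limsup_{r\to0}\ \max_{\#I\ge\eps N}\ \min_{i\in I}\ \sup_{x\in K\cap B(y_i,\rho)}\alpha(x,r),\\
\uD(U,\eps)&=\sup_{\substack{y_1,\dots,y_N\in U\\ \rho>0}}\ \liminf_{r\to0}\ \min_{\#I\ge\eps N}\ \max_{i\in I}\ \inf_{x\in K\cap B(y_i,\rho)}\alpha(x,r).
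\end{align*}
Here $N\ge1$ is arbitrary, the $y_i$ need not be distinct, and $I\subset\{1,\dots,N\}$. The uniform exponents of \cite{Ba12} correspond to $\eps=1$. In particular, Bayart shows that the typical big lower dimension is $-q\oD(K,1)$ for $q>0$ and $-q\uD(K,1)$ for $q<0$. For the small one, his result reads as follows.

\begin{thmB}
A typical $\mu\in\pk$ satisfies
\begin{align*}
-q\oD_\pi&\le\lds(\mu)\le-q\sup_U\oD(U,1)&&\text{for }q>0,\\
-q\uD_\pi&\le\lds(\mu)\le-q\inf_U\uD(U,1)&&\text{for }q<0.
\end{align*}
\end{thmB}

In \cite{Ba12} the left-hand sides are written as extrema over balls. These extrema are attained by a ball containing $K$.

\subsection{Main results}
We start with the upper dimensions. Let
$$\Pq(E,r)=\sup\Big\{\sum_i\pi(B(x_i,r))^q;\ x_i\in E,\ |x_i-x_j|>2r\text{ for }i\ne j\Big\},$$
and $\pd(E)=\limsup_{r\to0}\log\Pq(E,r)/(-\log r)$. When $\pi$ is doubling, $\pd=\ud$ (see \cite{Ol11} and \cite[\S3.1]{Ba12}). So the next result contains Theorem~A.

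\begin{theorem}\label{THMPACK}
For every $\pi$, a typical $\mu\in\pk$ satisfies, for all $q\in\R$,
$$(\pd)_*(\mu)=\loc\pd,\qquad(\pd)^*(\mu)=\locmax\pd.$$
\end{theorem}

With coverings, the answer depends on $q$ and on $d$. We say that $\pi$ \emph{vanishes on spheres} if every sphere is $\pi$-null. On the line this means that $\pi$ has no atoms.

\begin{theorem}\label{THMCOVER}
A typical $\mu\in\pk$ satisfies \eqref{EQB}
\begin{enumerate}[\rm(a)]
\item for all $q\le0$, with no assumption on $\pi$;
\item for all $0<q\le1$, if $\pi$ vanishes on spheres, or if $d=2$ and $\pi$ has no atoms;
\item for all $q>1$, if $\pi$ vanishes on spheres and either $d\le2$ or
\begin{equation}\label{EQGROWTH}
\inf_{x\in K}\pi(B(x,r))\ge\exp\big(-r^{-o(1)}\big)\qquad(r\to0).
\end{equation}
\end{enumerate}
\end{theorem}

Condition \eqref{EQGROWTH} is much weaker than $\oD_\pi<\infty$, which holds for all self-similar and self-affine measures, with or without overlaps. The ranges of $q$ in (a) and (b) are optimal.

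\begin{theorem}\label{THMFALSE}
\begin{enumerate}[\rm(a)]
\item There is a measure $\pi$ with support $[0,1]$ such that, for all $q>0$, we have $\tau_{\pi,\rm loc}(q)\ge0$, whereas $\udb(\mu)=-\infty$ for a typical $\mu$.
\item Let $d\ge4$ and $q>1$. There is a measure $\pi$ vanishing on spheres such that $\tau_{\pi,\rm loc}(q)\ge0$, whereas $\udb(\mu)\le(1-q)/2$ for every $\mu\in\pk$.
\end{enumerate}
In each case, both equalities in \eqref{EQB} fail for a typical $\mu$.
\end{theorem}

The typical values can still be identified in both settings. When $d=1$, call $b\in K$ an \emph{endpoint} if $K$ does not accumulate at $b$ from both sides. Let $\Xi$ be the countable set of non-isolated points of $K$ that are atoms of $\pi$ or midpoints of two (possibly equal) endpoints.

\begin{theorem}\label{THMVALUE}
A typical $\mu\in\pk$ satisfies, for all $q>0$,
$$\uds(\mu)=\loc\Sigma^q,\qquad\udb(\mu)=\locmax\Sigma^q,$$
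where
\begin{enumerate}[\rm(a)]
\item $\Sigma^q(U)=\sup\{\udb(\nu);\ \nu\in\pk,\ \nu(U)=1\}$, if $\pi$ vanishes on spheres;
\item $\Sigma^q(U)=\ud(U\setminus\Xi)$, if $d=1$ and $\pi$ is arbitrary.
\end{enumerate}
\end{theorem}

Our second main result gives the small lower dimension in full generality.

\begin{theorem}\label{THMLOW}
For every $\pi$, a typical $\mu\in\pk$ satisfies
$$\lds(\mu)=\begin{cases}
-q\sup_{U,\eps}\oD(U,\eps)&\text{for all }q>0,\\
0&\text{for }q=0,\\
-q\inf_{U,\eps}\uD(U,\eps)&\text{for all }q<0.
\end{cases}$$
\end{theorem}

The parameter $\eps$, which recalls Kelley's intersection number \cite{Ke59}, cannot be dispensed with.

\begin{proposition}\label{PROPEX}
There is a doubling measure $\pi$ on the middle-third Cantor set for which, typically, all the inequalities of Theorem~B are strict.
\end{proposition}

Two questions about the upper covering dimensions remain open. We have no general formula when $d\ge2$, $q>0$ and $\pi$ charges spheres. We also do not know whether \eqref{EQGROWTH} is needed in Theorem~\ref{THMCOVER}(c) when $d=3$. The proofs reduce the latter to the comparison of integral and fractional covers by unit balls in $\R^3$, which is close to a problem raised in \cite{CV07}.

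\subsection{Plan of the paper}
Section~2 contains a Baire category lemma and the results we quote from discrete geometry. Section~3 treats the upper dimensions and Section~4 the lower one. These two sections are independent.

\section{Preliminaries}

We write $\cB(x,r)$ for the closed ball and $E(\delta)=\bigcup_{x\in E}B(x,\delta)$. A typical measure charges every $U$ and vanishes on any given meagre subset of $K$.

It is enough to prove each theorem for one value of $q$ at a time, as in \cite{Ol11,Ba12}. Indeed, both sides of each formula are nonincreasing in $q$. Two such functions agree on an interval once they agree at its rational points, at its endpoints and at the discontinuities of the right-hand side. This countable set does not depend on $\mu$.

Let $\mathcal K$ be the compact space of compact subsets of $K$ with the Hausdorff topology, $\varnothing$ being isolated. For a nonempty closed family $\mathcal F\subset\mathcal K$, put
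$$\Phi_{\mathcal F}(\mu)=\max_{F\in\mathcal F}\mu(F).$$
Since $(\mu,F)\mapsto\mu(F)$ is upper semicontinuous, the maximum is attained and $\Phi_{\mathcal F}$ is upper semicontinuous.

\begin{lemma}\label{LEMNULL}
Suppose that $\inf\{\Phi_{\mathcal F}(\nu);\ \nu\in\pk,\ \nu(U)=1\}=0$ for every $U\subset V$. Then a typical $\mu$ satisfies $\mu(F\cap V)=0$ for all $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Let $L\subset V$ be compact and $\eta>0$. The function $\mu\mapsto\max_{F\in\mathcal F}\mu(F\cap L)$ is upper semicontinuous and convex, so the set $O$ where it is less than $\eta$ is open and convex. If $x\notin L$, then $\delta_x\in O$. If $x\in L$, the hypothesis for small neighbourhoods of $x$ gives $\delta_x\in\overline O$. Hence $O$ is dense. Now let $\eta\to0$ and exhaust $V$ by a sequence of compact sets.
\end{proof}

Let $S$ be a finite set covered by finitely many closed balls $B_y$, $y\in Y$, with costs $w_y>0$. A \emph{fractional cover} is a family $\lambda_y\ge0$ with $\sum_{y:\,x\in B_y}\lambda_y\ge1$ for all $x\in S$. Let $c^*$ be the least value of $\sum\lambda_yw_y$. By linear programming duality, $S$ carries a measure $\nu$ of mass $c^*$ with $\nu(B_y)\le w_y$ for all $y$. We use three further results.

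\begin{itemize}
\item[(F1)] (Chan, Grant, K\"onemann and Sharpe \cite{CGKS}, improving on Varadarajan \cite{Va10}.) In the plane, some subfamily of the $B_y$ covers $S$ at cost at most $Cc^*$, where $C$ is an absolute constant.
\item[(F2)] (Haussler and Welzl \cite{HW87}.) Let $\lambda$ be a finitely supported probability on $\R^d$ and $M\ge1$. With probability at least $1/2$, a sample of $\lceil C_dM\log(2M)\rceil$ independent points of law $\lambda$ meets every closed ball of $\lambda$-measure at least $1/M$.
\item[(F3)] (Pach and Tardos \cite{PT13}.) There is $c>0$ such that, for every large integer $M$, there are a finite set $P\subset\R^4$ and finitely many half-spaces, each containing at least $\#P/M$ points of $P$, such that any subset of $P$ meeting all of them has at least $cM\log M$ elements.
\end{itemize}

\section{The upper dimensions}

\subsection{General bounds}
Fix $q$. Let $\mathbf M$ be $\Nq$ or $\Pq$, and let $\Delta$ be the corresponding upper dimension. It is monotone, and $\Delta(E\cup E')=\max(\Delta(E),\Delta(E'))$. These two properties alone imply that, typically,
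\begin{equation}\label{EQUP}
\Delta_*(\mu)\le\loc\Delta,\qquad\Delta^*(\mu)\le\locmax\Delta.
\end{equation}
The first inequality holds when $\mu$ has full support. For the second, let $t>\locmax\Delta$. The union $W$ of all $U$ with $\Delta(U)<t$ is open and dense, so typically $\mu(W)=1$. Finitely many such $U$ then carry all but an arbitrarily small part of $\mu$.

For the lower bounds, let $\mathcal F_{t,k}$ be the closure in $\mathcal K$ of
$$\{F\in\mathcal K;\ \mathbf M(F,r)\le r^{-t}\text{ for all }r<1/k\}.$$

\begin{lemma}\label{LEMLOW}
Suppose that the hypothesis of Lemma~\ref{LEMNULL} holds for $V$ and every $\mathcal F_{t,k}$, $k\ge1$. Then typically $\Delta^*(\mu)\ge t$. If $V=K$, then typically $\Delta_*(\mu)\ge t$.
\end{lemma}

\begin{proof}
If $\Delta(E)<t$, every compact subset of $E$ belongs to some $\mathcal F_{t,k}$. By Lemma~\ref{LEMNULL} and inner regularity, a typical $\mu$ has $\mu(E\cap V)=0$ for all such Borel sets $E$. It also has $\mu(V)>0$.
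\end{proof}

Call a finite measure $\nu$ on $K$ \emph{$r$-admissible} if $\nu(F)\le\liminf_j\mathbf M(F_j,r)$ whenever $F_j\to F$ in $\mathcal K$. Put
$$\Delta^\flat(U)=\limsup_{r\to0}\frac{\log\sup\{\nu(U);\ \nu\text{ is $r$-admissible}\}}{-\log r}.$$

\begin{lemma}\label{LEMFLAT}
Typically, $\Delta_*(\mu)\ge\loc\Delta^\flat$ and $\Delta^*(\mu)\ge\locmax\Delta^\flat$.
\end{lemma}

\begin{proof}
Let $\Delta^\flat(U)>t'>t$. For arbitrarily small $r$ there is an $r$-admissible $\nu$ with $\nu(U)\ge r^{-t'}$. If $r<1/k$, the normalized restriction of $\nu$ to $U$ gives mass at most $r^{t'-t}$ to every member of $\mathcal F_{t,k}$. So Lemma~\ref{LEMLOW} applies to any $V$ such that $\Delta^\flat(U)>t$ for all $U\subset V$.
\end{proof}

In view of \eqref{EQUP}, the typical values are $\loc\Delta$ and $\locmax\Delta$ as soon as
\begin{equation}\label{EQGOAL}
\Delta^\flat(U)\ge\Delta(U')\quad\text{for all open sets $U,U'$ of $K$ with }\overline{U'}\subset U.
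\end{equation}

\subsection{Packings: Theorems \ref{THMPACK} and \ref{THMCOVER}(a)}
Take $\mathbf M=\Pq$. Let $\Lambda\subset U$ be a set with mutual distances greater than $2r$. As in \cite[\S3.2]{Ba12}, consider
$$\nu=\sum_{x\in\Lambda}\pi(B(x,r))^q\delta_x.$$
Let $F_j\to F$. For each $x\in\Lambda\cap F$ choose $x_j\in F_j$ with $x_j\to x$. For large $j$ these points still have mutual distances greater than $2r$. If $q\ge0$, the lower semicontinuity of $x\mapsto\pi(B(x,r))$ shows that $\nu$ is $r$-admissible. If $q<0$, the inclusion $B(x_j,r/2)\subset B(x,r)$ shows that $\nu$ is $r/2$-admissible. Thus $\Delta^\flat(U)\ge\Delta(U)$, which proves Theorem~\ref{THMPACK}.

For $q\le0$ and $E\subset K$ we have
$$\Nq(E,3r)\le\Pq(E,r),\qquad\Pq(E,2r)\le\Nq(E,r).$$
The first inequality comes from a maximal packing. For the second, a ball $B(y,r)$ contains at most one centre $x$ of a $2r$-packing, and then $B(y,r)\subset B(x,2r)$. Hence $\ud=\pd$, and Theorem~\ref{THMCOVER}(a) follows.

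\subsection{Coverings: Theorem \ref{THMCOVER}(b) and (c)}
For the rest of Section~3, $q>0$ and $\mathbf M=\Nq$. The \emph{cost} of a family of balls is $\sum\pi(B(x_i,r))^q$. Note that $\inf_{y\in K}\pi(B(y,r))>0$.

\begin{lemma}\label{LEMCOMPACT}
If $F_j\to F$, there is a finite set $Y\subset K$ such that
$$F\subset\bigcup_{y\in Y}\cB(y,r),\qquad\sum_{y\in Y}\pi(B(y,r))^q\le\liminf_j\Nq(F_j,r).$$
Consequently, $\nu$ is $r$-admissible if $\nu(\cB(y,r))\le\pi(B(y,r))^q$ for all $y\in K$.
\end{lemma}

\begin{proof}
Almost optimal covers of the $F_j$ have a bounded number of balls. Pass to a subsequence realizing the lower limit along which all centres converge, and use lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMCOVER}(b)]
Let $\overline{U'}\subset U$ and let $r$ be small. Choose $s\in[r,2r]$ such that all spheres of radius $s$ are $\pi$-null. This is also possible for a nonatomic measure in the plane: two circles share at most two points, so only countably many circles have positive measure.

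Let $Q$ run over the half-open cubes of a grid of side $s$ for which $\pi(Q\cap U)>0$, and put
$$\nu=\sum_Q\pi(Q\cap U)^{q-1}\,\pi|_{Q\cap U}.$$
Since $q\le1$, for $B=B(y,s)$ we have
$$\nu(\overline B)=\nu(B)\le\sum_Q\pi(Q\cap U\cap B)^q\le3^d\pi(B)^q.$$
So $3^{-d}\nu$ is $s$-admissible. Now cover $U'$ by balls of radius $r$ centred at a maximal $r$-separated subset of $U'$. Their traces on $K$ lie in $U$, and each cube meets a bounded number of them. By subadditivity of $u\mapsto u^q$,
$$\Nq(U',r)\le C\sum_Q\pi(Q\cap U)^q=C\nu(U).$$
This gives \eqref{EQGOAL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THMCOVER}(c)]
As $\pi$ vanishes on spheres, $(y,r)\mapsto\pi(B(y,r))$ is continuous and positive on $K\times(0,\infty)$. Given $r$, choose $\delta\in(0,r/10)$ such that
$$\pi(B(z,r+\delta))^q\le2\pi(B(z,r-2\delta))^q\quad\text{for all }z\in K.$$
Take finite sets $S\subset U$ and $Y\subset K$ with $U\subset S(\delta)$ and $K\subset Y(\delta)$. Consider covering $S$ by the balls $B_y=\cB(y,r-\delta)$, $y\in Y$, with costs $w_y=\pi(B(y,r))^q$. Let $c^*$ be the fractional optimum and $\nu$ the dual measure from Section~2.

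Given $z\in K$, take $y\in Y$ with $|y-z|<\delta$. Then
$$\nu(\cB(z,r-2\delta))\le\nu(B_y)\le w_y\le2\pi(B(z,r-2\delta))^q.$$
So $\nu/2$ is $(r-2\delta)$-admissible, and $\nu(U)=c^*$. If some of the $B_y$ cover $S$, the corresponding balls $B(y,r)$ cover $U$. Hence \eqref{EQGOAL} follows once we cover $S$ at cost $r^{-o(1)}c^*$.

For $d\le2$ this is (F1). Under \eqref{EQGROWTH} we round the fractional cover by random sampling, following \cite{BG95,ERS05}. Let $(\lambda_y)$ be optimal and $M=\sum\lambda_y\ge1$. Since $c^*\le Cr^{-d}$ and $M\le c^*/\min w_y$, condition \eqref{EQGROWTH} gives $\log(2M)\le r^{-o(1)}$. Draw $n=\lceil C_dM\log(2M)\rceil$ independent points of $Y$ with law $(\lambda_y/M)$. By (F2), applied to the balls $\cB(x,r-\delta)$ with $x\in S$, the corresponding $B_y$ cover $S$ with probability at least $1/2$. By Markov's inequality, their cost is at most $3nc^*/M$ with probability at least $2/3$. Some sample has both properties.
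\end{proof}

\subsection{Proof of Theorem \ref{THMVALUE}}
(a) Suppose that $\Sigma^q(U)<t$. For any $\mu$, all but an arbitrarily small part of $\mu|_U$ is carried by a set of dimension less than $t$. So the proof of \eqref{EQUP} gives the upper bounds.

For the lower bounds, suppose that $\Sigma^q(U)>t$ for all $U\subset V$. Let $F\in\mathcal F_{t,k}$ and $r<1/k$. By continuity, there is $s\in(r/2,r)$ with $\pi(B(y,r))^q\le2\pi(B(y,s))^q$ for all $y\in K$. Lemma~\ref{LEMCOMPACT} at radius $s$ gives $\Nq(F,r)\le2s^{-t}$. Hence $\ud(F)\le t$.

Assume that, for some $U\subset V$, we have $\Phi_{\mathcal F_{t,k}}(\nu)\ge\eta>0$ for all probabilities $\nu$ carried by $U$. Given such a $\nu$, apply this repeatedly to the normalized restriction of $\nu$ to the part not yet covered. We obtain $n$ members of $\mathcal F_{t,k}$ whose union has $\nu$-measure at least $1-(1-\eta)^n$. Thus $\udb(\nu)\le t$ for all such $\nu$, contradicting $\Sigma^q(U)>t$. Lemma~\ref{LEMLOW} therefore applies.

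\medskip
(b) Typically $\mu(\Xi)=0$, so \eqref{EQUP} for the set function $E\mapsto\ud(E\setminus\Xi)$ gives the upper bounds. By Lemma~\ref{LEMFLAT}, it remains to show that $\Delta^\flat(U)\ge\ud(U\setminus\Xi)$.

Fix $r$ and let $c(x)=\inf\{\pi(B(y,r))^q;\ y\in K,\ |x-y|<r\}$. Let $Q$ run over the half-open intervals of a grid of side $r$ that meet $U\setminus\Xi$. Put $c_Q=\sup\{c(x);\ x\in Q\cap U\setminus\Xi\}>0$. The set of $y\in K$ with $\pi(B(y,r))^q\le2c_Q$ is compact, and the balls centred there cover $Q\cap U\setminus\Xi$. Two of them suffice: take one centred in $Q$ if possible, and otherwise the nearest one on each side. So
$$\Nq(U\setminus\Xi,r)\le4\sum_Qc_Q.$$

Choose $x\in Q\cap U\setminus\Xi$ with $c(x)>c_Q/2$. The compact set
$$L=\{y\in K;\ \pi(B(y,r))^q\le c_Q/2\}$$
does not meet $B(x,r)$. We claim that some nonempty relatively open set $O_Q\subset U\cap B(x,r)$ is disjoint from $L(r)$. If $x$ is isolated, take $O_Q=\{x\}$. Otherwise $x$ is neither an atom nor an endpoint. Suppose that both $x\pm r$ lie in $L$. One of them, say $x+r$, is not an endpoint, so it is a limit of points of $K$ on its left. Then
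$$c(x)\le\pi([x,x+2r))^q=\pi(B(x+r,r))^q\le c_Q/2,$$
a contradiction. So, say, $x+r\notin L$, and the points of $K$ slightly to the right of $x$ form a suitable $O_Q$.

Pick $x_Q\in O_Q$ and let $\nu=\sum c_Q\delta_{x_Q}$. If $F_j\to F$ and $j$ is large, $F_j$ meets every $O_Q$ with $x_Q\in F$. A ball of radius $r$ centred in $K$ meets at most five of the $O_Q$, and it costs more than $c_Q/2$ if it meets $O_Q$. Hence $\nu/10$ is $r$-admissible. Since $\nu(U)\ge\Nq(U\setminus\Xi,r)/4$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{THMFALSE}(a)}
Let $A_n=\{j2^{-n};\ 0\le j\le2^n\}$, and let $\pi$ be proportional to $\sum_{n\ge1}2^{-n^2}\sum_{x\in A_n}\delta_x$. Every $U$ contains an atom, so $\Nq(U,r)$ is bounded below and $\tau_{\pi,\rm loc}(q)\ge0$.

A typical measure is carried by $E=[0,1]\setminus\bigcup_n A_n$. Let $2^{-n-2}<r\le2^{-n-1}$. Each component of $[0,1]\setminus A_n$ is the union of two open balls of radius $r$, and has $\pi$-measure $O(2^{-n^2})$. Thus $\Nq(E,r)=O(2^{n-qn^2})$, and $\ud(E)=-\infty$. \qed

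\subsection{Proof of Theorem \ref{THMFALSE}(b)}
It suffices to work in $\R^4$. Fix $q>1$ and orthonormal vectors $e,e'$. We build a set that is expensive to cover entirely, although most of any measure on it can be covered cheaply.

The \emph{$\theta$-cost} of a family of balls is the sum of the $q$-th powers of the $\theta$-measures of the open balls. Suppose that $\theta(B(x,r))\le\beta$ for all $x$. Using a maximal $r$-separated subset, we can cover any bounded set by finitely many balls of radius $r$ centred in it, at $\theta$-cost at most
\begin{equation}\label{EQTRIV}
C\,\theta(\R^4)\,\beta^{q-1}.
\end{equation}

\begin{lemma}\label{LEMPT}
For every $A\ge1$ there are an integer $M$ and finite sets $X\subset B(5e,\frac1{10})$ and $Y\subset B(15e,\frac1{10})$ with the following properties. No $x\in X$ is at distance exactly $10$ from a point of $Y$. Each $x\in X$ lies in $B(y,10)$ for at least $\#Y/M$ points $y\in Y$. At least $AM$ of these balls are needed to cover $X$.
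\end{lemma}

\begin{proof}
Apply (F3) with $M$ large. Write the half-spaces as $\{\langle p,v\rangle>b\}$ with $|v|=1$ and with no point of $P$ on their boundaries. Split them into a bounded number of classes, the vectors $v$ of each class lying within $1/200$ of a fixed unit vector. For one class, at least $AM$ points of $P$ are still needed. After a rotation, its unit vector is $-e$. As $L\to\infty$,
$$|p-(L+b)v|-L\to b-\langle p,v\rangle.$$
So for large $L$ we may take $Y=15e+10P/L$, and for $X$ the points $15e+10(1+b/L)v$ given by this class.
\end{proof}

\begin{lemma}\label{LEMBLOCK}
Let $n\ge1$, $0<R<1/10$ and $m=R/4$. There exist a nowhere dense compact set $\Gamma\subset B(0,3R)$, a finite set $X$ of isolated points of $\Gamma$, a random subset $Z$ of $X$, a radius $r_*\le m^n$, and a measure $\sigma$ of mass at most $2m$ with bounded density on two segments of $\Gamma$, such that:
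\begin{enumerate}[\rm(1)]
\item each $x\in X$ belongs to $Z$ with probability at most $\exp(-n)$;
\item for every value of $Z$ and every $r\le R$, the set $\Gamma\setminus Z$ has a finite cover by open balls of radius $r$ centred in $\Gamma$, of $\sigma$-cost at most $Cr^{q-1}$, where $C$ depends only on $q$;
\item every cover of $X$ by closed balls of radius $r_*$ centred in $\Gamma$ has $\sigma$-cost at least $m^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho>0$ with $r_*:=10\rho\le m^n$ and $\rho^{q-1}\le m^q$. Apply Lemma~\ref{LEMPT} with $A=n\rho^{1-q}$, and dilate $X$ and $Y$ by $\rho$. Define $w$ by $w^q=\rho^{q-1}/(nM)$, so that $w\le m$ and $AMw^q=1$. Choose $0<h<\rho/10$ such that, for $x\in X$ and $y\in Y$, the inequality $|x-y|<10\rho$ implies $|x-y|<10\rho-3h$. Put
\begin{align*}
T&=\{te'-ue;\ |t|\le h,\ 0\le u\le R\},\\
\Gamma^+&=X\cup Y\cup\big([6\rho,10\rho-2h]\cup[16\rho,2R]\big)e,
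\end{align*}
and $\Gamma=T\cup\Gamma^+$. The measure $\sigma$ spreads mass $m$ uniformly on $H=[-h,h]e'$ and mass $w$ uniformly on $J=[16\rho,20\rho]e$.

\emph{Property (1).} Let $Y'$ consist of $nM$ independent uniform points of $Y$, and let $Z=X\setminus Y'(10\rho)$. A given $x$ lies in $Z$ with probability at most $(1-1/M)^{nM}\le\exp(-n)$.

\emph{Property (3).} Suppose that $y\in\Gamma$ and that $\cB(y,10\rho)$ meets $X$. If $y\notin Y$, then $|y|\le10\rho-2h$, so $B(y,10\rho)\supset H$. If $y\in Y$, then $B(y,10\rho)\supset J$. A cover therefore contains either one ball of measure at least $m$, or $AM$ balls of measure at least $w$.

\emph{Property (2).} We first cover $T$. Balls centred at points with $u\ge r$ have measure zero, so these points cost nothing. Let $\ell=hr$ and $u_0=\sqrt{r^2-\ell^2}\ge r/2$. The points with $u<r$ are covered by at most $4/r$ balls $B(te'-u_0e,r)$, the values of $t\in[-h,h]$ being at most $\ell$ apart. Each of these balls misses $J$ and meets $H$ in length at most $2\ell$. Their total cost is at most $4r^{-1}(mr)^q\le4r^{q-1}$.

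Now let $s=r+h$. A ball $B(y,r)$ with $|y|\ge s$ misses $H$. By \eqref{EQTRIV} applied to $\sigma|_J$, the points of $\Gamma^+$ of norm at least $s$ can be covered at cost at most $Cw(wr/\rho)^{q-1}\le Cr^{q-1}$.

It remains to cover $G=\{y\in\Gamma^+\setminus Z;\ |y|<s\}$, which is empty if $s\le4\rho$. For $s>4\rho$ we use balls of radius $r$ with the following centres.
\begin{itemize}
\item If $s<6\rho$, take $6\rho e$. Here $G\subset X$.
\item If $6\rho\le s\le10\rho-2h$ or $s\ge16\rho$, take $se$. Every $y\in G$ has $4\rho\le|y|<s$ and $\langle y,e\rangle\ge\frac34|y|$. Hence $|y-se|^2\le s^2-s|y|/2<(s-h)^2$.
\item If $10\rho-2h<s\le14\rho$, take the points of $Y'$. These balls cover $X\setminus Z$ by the choice of $h$, and each of them contains $[6\rho,10\rho]e$.
\item If $14\rho<s<16\rho$, take $16\rho e$. Here $G\subset B(16\rho e,12\rho)$.
\end{itemize}
In each case there are at most $nM$ centres, all in $\Gamma$ and of norm at least $s$. The cost is at most $nMw^q=\rho^{q-1}\le r^{q-1}$.
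\end{proof}

We now insert these blocks at all places and at rapidly decreasing scales. Let $a=(q-1)/2$, and start from $K_0=\{0\}$, $\theta_0=0$ and $\delta_0=1$.

At step $n$, choose $p_n\in K_{n-1}$. By a diagonal enumeration, arrange that every tail of $(p_n)$ is dense in $\bigcup_jK_j$. Since $K_{n-1}$ is nowhere dense, there are $z_n$ and $R_n<\delta_{n-1}/10$ with
$$|z_n-p_n|<\delta_{n-1}/2,\qquad B(z_n,10R_n)\cap K_{n-1}=\varnothing.$$
Apply Lemma~\ref{LEMBLOCK} to $n$ and $R_n$, and translate by $z_n$. Call the resulting objects $\Gamma_n,X_n,Z_n,r_n,\sigma_n,m_n$. Set $K_n=K_{n-1}\cup\Gamma_n$ and $\theta_n=\theta_{n-1}+\sigma_n$. There is $C_n$ with $\theta_n(B(x,r))\le C_nr$ for all $x$ and $r$. We impose three conditions.

\begin{enumerate}[(i)]
\item We take $R_n$ so small that, for all $r\le R_n$ and all values of $Z_n$, the compact set $K_n\setminus Z_n$ has a finite cover of radius $r$, centred in $K_n$, of $\theta_n$-cost less than $r^a$. This is possible by (2) for $\Gamma_n$ and \eqref{EQTRIV} for $K_{n-1}$, since a ball centred in one of these sets misses the other.
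\item We choose $s_n\le R_n$ such that $C((C_n+1)r)^{q-1}\le r^a$ for $r\le s_n$, where $C$ is the constant in \eqref{EQTRIV}.
\item We choose $\delta_n\le R_n$ so small that the balls $B(x,2\delta_n)$, $x\in X_n$, are disjoint and the following hold.
\begin{itemize}
\item For all $r\in[s_n,R_n]$ and all values of $Z_n$, the set $(K_n\setminus Z_n)(2\delta_n)$ is covered by balls $B(y_i,r)$ with $y_i\in K_n$ and
$$\sum_i\big(\theta_n(B(y_i,r))+\delta_n\big)^q<r^a.$$
\item Every cover of $X_n$ by balls of radius $r_n$ centred in $K_n(2\delta_n)$ has $\theta_n$-cost at least $m_n^q/2$.
\end{itemize}
\end{enumerate}

Let us justify (iii). Since $\theta_n$ vanishes on spheres, the centres given by (i) for one radius also work for all nearby radii, once $\delta_n$ is small. Compactness of $[s_n,R_n]$ then gives the first property. If the second failed for arbitrarily small $\delta_n$, we could keep at most $\#X_n$ balls in each cover and let their centres converge. This would contradict (3).

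Let $K=\overline{\bigcup K_n}$ and $\theta=\sum\sigma_n$. Then $K\subset K_n(2\delta_n)$, and $\theta-\theta_n$ has mass at most $R_{n+1}<\delta_n$. The measure $\theta$ has mass at most $1$ and vanishes on spheres. Every $U$ contains infinitely many $\Gamma_n$, so the support of $\theta$ is $K$. Let $\pi$ be the normalization of $\theta$. The dimensions may be computed with $\theta$-costs.

If $\Gamma_n\subset U$, then by (iii) every cover of $U$ of radius $r_n$ costs at least $m_n^q/2\ge r_n^{q/n}/2$. Hence $\tau_{\pi,\rm loc}(q)\ge0$.

Finally, let $\mu\in\pk$. By (1), for each $n$ some value of $Z_n$ satisfies $\mu(Z_n(2\delta_n))\le\exp(-n)$. The sets $E_k=K\setminus\bigcup_{n\ge k}Z_n(2\delta_n)$ then satisfy $\mu(E_k)\to1$. Let $n\ge k$.
\begin{itemize}
\item For $s_n\le r\le R_n$, condition (iii) gives a cover of $E_k$ of cost at most $r^a$.
\item For $R_{n+1}\le r\le s_n$, we have $\theta(B(x,r))\le(C_n+1)r$. So (ii) and \eqref{EQTRIV} give a cover of $K$ of cost at most $r^a$.
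\end{itemize}
Therefore $\ud(E_k)\le-a$, and $\udb(\mu)\le-a$. \qed

\section{The small lower dimension}

\subsection{Limits of sets of cheap centres}
Fix $q,t\in\R$. For $0<r<1$ put
$$G_r=\{x\in K;\ \pi(B(x,r))^q<r^{-t}\}=\{x\in K;\ -q\alpha(x,r)<t\}.$$
Let $\mathcal L_t\subset\mathcal K$ be the set of limits of sequences $\overline{G_{r_n}}$ with $r_n\to0$. It is nonempty and closed. Write $\Phi_t=\Phi_{\mathcal L_t}$.

\begin{proposition}\label{PROPKEY}
\begin{enumerate}[\rm(a)]
\item If $\ld(E)<t$, then $E$ is contained in a member of $\mathcal L_t$.
\item For a typical $\mu$, the inequality $\Phi_t(\mu)>0$ implies $\lds(\mu)\le t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) There are $r_n\to0$ and covers of $E$ of radius $r_n$ whose sums are less than $r_n^{-t}$. All their centres lie in $G_{r_n}$. So $E$ is contained in the limit of any convergent subsequence of $(\overline{G_{r_n}})$.

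(b) Let $O_n$ be the set of $\mu\in\pk$ for which there are $r<1/n$ and a finite set $S\subset G_r$ with
$$\#S\le r^{-1/n},\qquad\mu(S(r))>\Phi_t(\mu)-1/n.$$
Since $\mu\mapsto\mu(S(r))-\Phi_t(\mu)$ is lower semicontinuous, $O_n$ is open.

To see that $O_n$ is dense, let $\nu=\sum_{i\le N}p_i\delta_{y_i}$. Choose $F=\lim_k\overline{G_{r_k}}\in\mathcal L_t$ with $\nu(F)=\Phi_t(\nu)$. Move each atom $y_i\in F$ to a point $y_i^k\in G_{r_k}$, in such a way that $y_i^k\to y_i$. Let $\nu_k$ be the resulting measure and $S_k$ the set of these points $y_i^k$. Then $\nu_k\to\nu$, $\#S_k\le N$ and
$$\nu_k(S_k)\ge\nu(F)=\Phi_t(\nu)\ge\limsup_j\Phi_t(\nu_j).$$
Thus $\nu_k\in O_n$ for large $k$.

Let $\mu\in\bigcap_nO_n$, with corresponding $r_n$ and $S_n$, and put $E_n=S_n(r_n)$. We need infinitely many $E_n$ whose intersection has positive measure. They exist because each $E_n$ has almost maximal measure. Indeed, along a subsequence, $\overline{G_{r_n}}$ converges to some $F\in\mathcal L_t$. The sets $E_n$ then lie in shrinking neighbourhoods of $F$, so $\mu(E_n\setminus F)\to0$. Since $\mu(E_n)>\Phi_t(\mu)-1/n$ and $\mu(F)\le\Phi_t(\mu)$, we obtain
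$$\mu(F)=\Phi_t(\mu),\qquad\mu(F\setminus E_n)\to0.$$
If $\Phi_t(\mu)>0$, choose a further subsequence $(n_k)$ with $\sum_k\mu(F\setminus E_{n_k})<\mu(F)$. The set $E=F\cap\bigcap_kE_{n_k}$ has positive measure, and
$$\Nq(E,r_{n_k})\le r_{n_k}^{-t-1/n_k}\quad\text{for all }k.$$
Hence $\ld(E)\le t$.
\end{proof}

\subsection{Proof of Theorem \ref{THMLOW}}
For $\mathbf y=(y_1,\dots,y_N)\in K^N$, let $\nu_{\mathbf y}=\frac1N\sum\delta_{y_i}$ and
$$\Lambda(\mathbf y,\eps)=\sup_{\rho>0}\ \liminf_{r\to0}\ \min_{\#I\ge\eps N}\ \max_{i\in I}\ \inf_{x\in K\cap B(y_i,\rho)}\big(-q\alpha(x,r)\big).$$
Whatever the sign of $q$, the value stated in the theorem is
$$\lambda=\inf_{U,\eps}\ \sup_{N}\sup_{\mathbf y\in U^N}\Lambda(\mathbf y,\eps).$$
We claim that
\begin{equation}\label{EQLINK}
\Lambda(\mathbf y,\eps)<t\ \Longrightarrow\ \Phi_t(\nu_{\mathbf y})\ge\eps\ \Longrightarrow\ \Lambda(\mathbf y,\eps)\le t.
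\end{equation}
If $\Lambda(\mathbf y,\eps)<t$, then for each $k$ there are $r_k<1/k$ and $I_k$ with $\#I_k\ge\eps N$ such that $G_{r_k}$ meets $B(y_i,1/k)$ for all $i\in I_k$. Along a subsequence, $I_k$ is constant and $\overline{G_{r_k}}$ converges. The limit has $\nu_{\mathbf y}$-measure at least $\eps$. Conversely, let $F=\lim_k\overline{G_{r_k}}$ satisfy $\nu_{\mathbf y}(F)\ge\eps$, and put $I=\{i;\ y_i\in F\}$. For any $\rho>0$ and all large $k$, the set $G_{r_k}$ meets every $B(y_i,\rho)$ with $i\in I$. This proves \eqref{EQLINK}.

Let $t<\lambda$. For all $U$ and $\eps$, \eqref{EQLINK} gives a tuple $\mathbf y$ in $U$ with $\Phi_t(\nu_{\mathbf y})<\eps$. By Lemma~\ref{LEMNULL}, a typical $\mu$ vanishes on all members of $\mathcal L_t$. Proposition~\ref{PROPKEY}(a) then gives $\lds(\mu)\ge t$.

Let $t>\lambda$. There are $U$ and $\eps$ such that $\Phi_t(\nu_{\mathbf y})\ge\eps$ for all tuples $\mathbf y$ in $U$. These measures are dense among the probabilities carried by $U$. By upper semicontinuity, $\Phi_t\ge\eps$ on all such probabilities. Hence $\Phi_t(\mu)\ge\eps\mu(U)>0$ for a typical $\mu$, and Proposition~\ref{PROPKEY}(b) gives $\lds(\mu)\le t$.

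Letting $t$ run over the rationals completes the proof. \qed

\subsection{An example: proof of Proposition \ref{PROPEX}}
Identify the middle-third Cantor set $K$ with the group $(\mathbb Z/2\mathbb Z)^{\mathbb N}$, and let $s=\log2/\log3$. Fix a closed nowhere dense set $F\subset K$ of Haar measure at least $1/2$. Let $a_n=(2n)!$ and $b_n=(2n+1)!$. Let $\gamma_n$ run periodically through the values $2,3,\frac23,\frac13$, and let $(g_n)$ be a sequence in $K$ that is dense along each residue class modulo $4$. Put
$$F_n=F+g_n\ \text{ if }\gamma_n\in\{2,\tfrac23\},\qquad F_n=\{g_n\}\ \text{ otherwise}.$$
Let $W_n$ be the union of the cylinders of generation $a_n$ that meet $F_n$.

We define $\pi$ by dividing the mass of each cylinder between its two children. Suppose that $[v]\subset W_n$ has generation $a_n$ and that $0\le j<b_n-a_n$. Then $[v0^j]$ gives the fraction $2^{-\gamma_n}$ of its mass to $[v0^{j+1}]$. All other cylinders divide their mass equally. All fractions lie in $[1/8,7/8]$, so $\pi$ is doubling.

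Let $3^{-k-1}<r\le3^{-k}$ and $a_n\le k<a_{n+1}$. Then $\pi(B(x,r))$ is comparable to the mass of the cylinder of generation $k$ containing $x$. Since $b_{n-1}/a_n\to0$, we have, uniformly in $x$,
$$\alpha(x,r)=s\big(1+(\gamma_n-1)j/k\big)+o(1).$$
Here $j\le k$ is the number of factors $2^{-\gamma_n}$ received by this cylinder from generation $a_n$ onwards. We have $j=0$ if $x\notin W_n$ or $k=a_n$. For $k=b_n$, every cylinder of generation $a_n$ in $W_n$ contains a point with $j/k=1-a_n/b_n\to1$. In particular, $\oD_\pi=3s$.

\emph{We have $\oD(U,1)=s$ for every $U$.} No translate of $F$ contains $U$. By compactness of the group, there are $y_1,\dots,y_N\in U$ and $\rho>0$ such that each translate of $F$ is at distance more than $2\rho$ from some $y_i$. Each $F_n$ lies in a translate of $F$, so for large $n$ the set $W_n$ misses one of the balls $B(y_i,\rho)$. This gives $\oD(U,1)\le s$. The scales $k=a_n$ give the reverse inequality.

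\emph{We have $\oD(K,1/2)\ge2s$.} Given $y_1,\dots,y_N$, averaging over $g$ gives a translate $F+g$ containing at least half of them. Let $n\to\infty$ with $\gamma_n=2$ and $g_n\to g$. If $y_i\in F+g$, then $B(y_i,\rho)$ eventually contains a cylinder of generation $a_n$ in $W_n$. The scales $k=b_n$ give the claim.

\emph{We have $\oD(U,\eps)\le2s$ for all $U$ and $\eps$.} Take $N>1/\eps$ distinct points of $U$ and $\rho$ small. If $\gamma_n=3$ and $n$ is large, $W_n$ meets at most one ball $B(y_i,\rho)$, whereas $\#I\ge2$. For the other values of $\gamma_n$, we have $\alpha(x,r)\le2s+o(1)$ everywhere.

The same arguments, with $\frac23,\frac13$ in place of $2,3$, give
$$\uD_\pi=\frac s3,\qquad\inf_{U,\eps}\uD(U,\eps)=\frac{2s}3,\qquad\uD(U,1)=s.$$
By Theorem~\ref{THMLOW}, the typical value of $\lds(\mu)$ is $-2sq$ for $q>0$, while the bounds of Theorem~B are $-3sq$ and $-sq$. For $q<0$ it is $2s|q|/3$, while the bounds are $s|q|/3$ and $s|q|$. \qed

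\end{document}
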